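\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Ch}{T^n_{\mathrm{Ch}}}
\newcommand{\PrCh}{T^n_{\mathrm{PrCh}}}

\begin{document}

\title{A short proof that Chekanov's bound is tight for small Chekanov tori and monotone Brendel tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Keren Yaar proved that the displacement energy $e$ equals the minimal area $\hbar$ of pseudo-holomorphic disks for the small Chekanov tori in $\C P^n$ and the monotone Brendel tori in $\C^3$. We give a simpler proof. A single identity for the Liouville form describes both families and gives the area of every disk. In $\C P^n$, one application of the argument principle then replaces both the classification of holomorphic disks and the Lelong-type area estimate used in the original proof.
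\end{abstract}

\tableofcontents

\section{Introduction}

Consider a closed Lagrangian submanifold $L$ of a geometrically bounded symplectic manifold $(M,\omega)$. This note concerns two measurements of $L$, and two families of tori on which they agree.

\begin{definition}
The \emph{displacement energy} $e(L)$ is the infimum of $\int_0^1(\max H_t-\min H_t)\,dt$ over the compactly supported Hamiltonians $H$ whose time-one map moves $L$ off itself.
\end{definition}

\begin{definition}
Let $J$ be an $\omega$-tame almost complex structure.\footnote{On an open manifold we take $J$ to be geometrically bounded, as in Chekanov's theorem.} Write $\hbar_D(L,J)$ for the infimum of the areas of non-constant $J$-holomorphic disks with boundary on $L$, and $\hbar_S(M,J)$ for the corresponding infimum over spheres, with $\inf\emptyset=\infty$. Put
\[
\hbar(L)\coloneqq\min\Big\{\sup_J\hbar_D(L,J),\ \sup_J\hbar_S(M,J)\Big\}.
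\]
\end{definition}

Chekanov's theorem \cite{Che98} states that, for every such $J$,
\begin{equation}\label{eq:chekanov}
\min\{\hbar_D(L,J),\hbar_S(M,J)\}\le e(L).
\end{equation}
The equality $e=\hbar$ holds for product tori in $\C^n$, and for their images under large enough Darboux charts in aspherical manifolds \cite[Section 2]{CS16}. It fails for a toric fiber studied by Fukaya, Oh, Ohta and Ono, see \cite{FOOO13,KY25}. Keren Yaar \cite{KY25} established it for the two families of exotic tori described next.

Throughout, $B(b)\subset\C$ is the \emph{open} disk of area $b$ centered at $0$, and $B^*(b)\coloneqq B(b)\setminus\{0\}$. Each torus is built from a curve $\Gamma=\partial\Delta$, where $\Delta\subset\C^*$ is a smoothly embedded closed disk of area $a$.

\paragraph{Chekanov tori in $\C P^n$}
Let $n\ge2$ and $\Delta\subset B^*(\frac\pi n)$. The Chekanov torus \cite{Che96,EP97,CS10}
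\[
\Ch(a)\coloneqq\left\{(|w|\zeta_1,\dots,|w|\zeta_{n-1},w\zeta_n)\,\middle|\,w\in\Gamma,\ |\zeta_j|=1,\ \zeta_1\cdots\zeta_n=1\right\}
\]
lies in the open unit ball of $\C^n$. Give $\C P^n$ the Fubini--Study form for which lines have area $\pi$. The image of $\Ch(a)$ under the Darboux chart $z\mapsto[\sqrt{1-|z|^2}:z_1:\dots:z_n]$ is denoted by $\PrCh(a)$. It is called \emph{small} if $a<\frac\pi{n+1}$.

\paragraph{Brendel tori in $\C^3$}
Let $k\ge2$ and $\Delta\subset B^*(\frac\pi k)$. For $a\ge\frac\pi{k+1}$, Brendel \cite{Bre25} introduced the torus
\[
\Upsilon_k(a)\coloneqq\left\{\big(\sqrt{1-k|w|^2}\,\zeta_1,\ |w|\zeta_2,\ w\zeta_1^k\zeta_2^{-1}\big)\,\middle|\,w\in\Gamma,\ |\zeta_1|=|\zeta_2|=1\right\}.
\]
Its monotone case is $a=\frac\pi{k+1}$.

\begin{introthm}[Keren Yaar \cite{KY25}]\label{thm:main}
We have $e(L)=\hbar(L)=a$ in each of the following cases:
\begin{enumerate}
\item $L=\PrCh(a)\subset\C P^n$, with $n\ge2$ and $0<a<\frac\pi{n+1}$;
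\item $L=\Upsilon_k(a)\subset\C^3$, with $k\ge2$ and $a=\frac\pi{k+1}$.
\end{enumerate}
\end{introthm}

Spheres have area $0$ in $\C^3$ and area in $\pi\mathbb Z$ in $\C P^n$, so $\hbar_S(M,J)\ge\pi>a$ for all $J$. It therefore suffices to prove
\begin{equation}\label{eq:goal}
e(L)\le a\qquad\text{and}\qquad\hbar_D(L,J_0)\ge a,
\end{equation}
where $J_0$ is the standard complex structure of $M$. Indeed, \eqref{eq:chekanov} then gives $a\le\sup_J\hbar_D(L,J)\le e(L)\le a$. We prove \eqref{eq:goal} by elementary means in Sections \ref{sec:chekanov} and \ref{sec:brendel}.

The proof in \cite{KY25} is the only earlier one that we know of. Its deepest step is the lower bound in $\C P^n$. That step starts from the monotonicity of $\Ch(a)\subset\C^n$ and the classification of its Maslov index $2$ disks \cite{EP97,Aur09}. The torus is then squeezed into a smaller ball, and the disks that leave the Darboux chart are controlled by \cite[Lemma 2.2]{CS16}. That lemma uses a specially chosen almost complex structure and rests on a refinement of Lelong's inequality.

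We need none of this. For any curve $\Gamma$, we show that a $J_0$-holomorphic disk on $\PrCh(a)$ has area
\[
aN+(\pi-na)m,
\]
where $N$ and $m$ count the zeros of two holomorphic functions. The lower bound follows because $\pi-na>a$. The area computation comes from identity \eqref{eq:split} below. The same identity replaces the description of the reduced space and of $H_2(\C^3,\Upsilon_k)$ that \cite{KY25} uses for Brendel tori.

Several of the ideas are borrowed. Our count of zeros is a one-variable form of positivity of intersections. Chekanov and Schlenk \cite{CS10} and Auroux \cite[Lemma 5.6]{Aur07} used this principle to list the classes of Maslov index $2$ disks on Chekanov tori, following Cho's work on the Clifford torus \cite{Cho04}. Keren Yaar used it to bound areas on non-monotone Brendel tori. Brendel \cite[Section 1]{Bre25} observed that his construction extends to higher dimensions, and that the monotone $\Upsilon_2$ is, up to Hamiltonian isotopy, a Hopf lift from $\C P^2$. Finally, the upper bounds on $e$ and the integrality argument in $\C^3$ follow the ideas of \cite{KY25}.

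\paragraph{Other results}
The same argument gives $e=\hbar$ for a larger family of tori in $\C^{n+1}$, see Remark \ref{rem:general}.

\paragraph{Notations}
We write $z_j=|z_j|e^{2\pi i\theta_j}$ and $\mu_j=\pi|z_j|^2$. In every dimension, $\lambda=\sum_j\mu_j\,d\theta_j$ denotes the standard primitive of the symplectic form. The closed unit disk is $\D$, and $\omega(u)$ is the symplectic area of a map $u$ defined on $\D$. The Hopf map $p\colon S^{2n+1}\to\C P^n$ pulls the Fubini--Study form back to $d\lambda|_{S^{2n+1}}$.

\section{A common model for the two families}\label{sec:model}

Fix $n,k\ge2$. On $(\C^*)^{n+1}$, with coordinates $z_0,\dots,z_n$, define
\[
I_0\coloneqq\mu_0+k\mu_n,\qquad I_j\coloneqq\mu_j-\mu_n\quad(0<j<n),\qquad q\coloneqq|z_n|\,e^{2\pi i(\theta_1+\dots+\theta_n-k\theta_0)}.
\]
Since $q^*\lambda=\mu_n\,d(\theta_1+\dots+\theta_n-k\theta_0)$, we have
\begin{equation}\label{eq:split}
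\lambda=\sum_{j=0}^{n-1}I_j\,d\theta_j+q^*\lambda .
\end{equation}
The functions $I=(I_0,\dots,I_{n-1})$, $\theta_0,\dots,\theta_{n-1}$ and $q$ form a system of coordinates. By \eqref{eq:split}, the symplectic form in these coordinates is the sum of $\sum dI_j\wedge d\theta_j$ and the area form of the $q$-plane. For $\Delta\subset B^*(\frac\pi k)$, consider the Lagrangian torus
\[
\Lambda\coloneqq\{I=(\pi,0,\dots,0),\ q\in\Gamma\}\subset\C^{n+1}.
\]
On $\Lambda$ we have
\begin{equation}\label{eq:moduli}
|z_0|^2=1-k|q|^2,\qquad|z_1|=\dots=|z_n|=|q|.
\end{equation}
The tori of Theorem \ref{thm:main} arise in two special cases.
\begin{itemize}
\item If $n=2$, then $\Lambda=\Upsilon_k(a)$.
\item If $k=n$, then $\Lambda$ lies in $S^{2n+1}$ and is invariant under the diagonal circle action. Its points with $z_0>0$ are the points $(\sqrt{1-|z|^2},z)$ with $z\in\Ch(a)$. Hence $\Lambda=p^{-1}(\PrCh(a))$.
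\end{itemize}

\begin{lemma}\label{lem:area}
Let $v\colon(\D,\partial\D)\to(\C^{n+1},\Lambda)$ be smooth. Let $m$ be the winding number of $v_0|_{\partial\D}$ around $0$, and let $d$ be the degree of $q\circ v\colon\partial\D\to\Gamma$. Then
\[
\omega(v)=\pi m+ad.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:split}, $\lambda|_\Lambda=\pi\,d\theta_0+q^*\lambda$. Apply Stokes' theorem and use $\int_\Gamma\lambda=a$.
\end{proof}

The following standard fact lets us choose $\Gamma$ freely when estimating $e$.

\begin{lemma}\label{lem:curve}
The Hamiltonian isotopy classes of $\Lambda$ and of $\PrCh(a)$ depend on $\Delta$ only through its area $a$.
\end{lemma}

\begin{proof}
Given two choices of $\Delta$, Lemma \ref{lem:isotopy} provides a compactly supported Hamiltonian $h_t$ on $B^*(\frac\pi k)$ that moves one to the other. Let $\chi$ be a bump function equal to $1$ near $(\pi,0,\dots,0)$, with support so small that $\chi(I)h_t(q)$ is compactly supported in $(\C^*)^{n+1}$. On the level set $I=(\pi,0,\dots,0)$, the flow of this Hamiltonian preserves $I$ and moves $q$ by the flow of $h_t$. So it carries one torus to the other. For $k=n$ the Hamiltonian is invariant under the diagonal circle action, and the isotopy descends to $\C P^n$.
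\end{proof}

\section{Chekanov tori}\label{sec:chekanov}

In this section $k=n$ and $L=\PrCh(a)$ with $0<a<\frac\pi{n+1}$. The next two propositions give \eqref{eq:goal}, and hence part 1 of Theorem \ref{thm:main}.

\begin{prop}\label{prop:upper}
$e(L)\le a$.
\end{prop}

\begin{proof}
Let $a<b<\frac\pi{n+1}$. The disk $B(b)$ slit along a radius still has area $b$, so by Lemma \ref{lem:curve} we may take $\Delta\subset B^*(b)$. Then $\Ch(a)\subset B(b)^n$. By Lemma \ref{lem:displace}, this torus is displaced with energy at most $b$ inside $B(b)^{n-1}\times B(2b)$. This polydisk lies in the Darboux ball because $(n+1)b<\pi$. Now let $b\searrow a$.
\end{proof}

\begin{prop}\label{prop:lower}
Every non-constant $J_0$-holomorphic disk $u\colon(\D,\partial\D)\to(\C P^n,L)$ has area at least $a$.
\end{prop}

\begin{proof}
As $L$ misses $\{z_0=0\}$, the meromorphic functions $(z_j/z_0)\circ u$ have finitely many poles, none of them on $\partial\D$. Clearing their least common denominator gives $u=[U_0:\dots:U_n]$, with $U\colon\D\to\C^{n+1}\setminus\{0\}$ holomorphic. The smooth disk $v\coloneqq U/|U|$ satisfies $p\circ v=u$. It thus has boundary on $\Lambda$ and the same area as $u$. By Lemma \ref{lem:area},
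\[
\omega(u)=\pi m+ad,
\]
where $m\ge0$ is the number of zeros of $U_0$. All zeros are counted with multiplicity.

To find $d$, consider $F\coloneqq z_1\cdots z_n/z_0^n$. On $\Lambda$, the functions $F$ and $q$ have the same argument, so \eqref{eq:moduli} gives
\[
F=\Phi\circ q,\qquad\Phi(w)\coloneqq\frac{|w|^{n-1}w}{(1-n|w|^2)^{n/2}}.
\]
The map $\Phi\colon B^*(\frac\pi n)\to\C^*$ is increasing along each ray, and is an orientation-preserving diffeomorphism. Fix $c$ in the interior of $\Phi(\Delta)$. The loop $F\circ v|_{\partial\D}$ misses $c$ and winds $d$ times around it. Since $F$ is homogeneous of degree $0$,
\[
F\circ v-c=\frac{U_1\cdots U_n-cU_0^n}{U_0^n}.
\]
The argument principle gives $d=N-nm$, where $N\ge0$ is the number of zeros of the numerator. Therefore
\[
\omega(u)=aN+(\pi-na)m.
\]
As $\omega(u)>0$, the integers $N$ and $m$ are not both zero. As $\pi-na>a$, we conclude that $\omega(u)\ge a$.
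\end{proof}

\section{Brendel tori in \texorpdfstring{$\C^3$}{C3}}\label{sec:brendel}

Here $n=2$ and $L=\Lambda=\Upsilon_k(a)$ with $a=\frac\pi{k+1}$. The next proposition gives \eqref{eq:goal} and completes the proof of Theorem \ref{thm:main}.

\begin{prop}\label{prop:brendel}
We have $e(L)\le a$, and $\hbar_D(L,J)\ge a$ for every tame $J$.
\end{prop}

\begin{proof}
Let $a<b<\frac\pi k$ and take $\Delta\subset B^*(b)$, as Lemma \ref{lem:curve} allows. Then $L\subset\C^2\times B(b)$ by \eqref{eq:moduli}, so $e(L)\le b$ by Lemma \ref{lem:displace}. Letting $b\searrow a$ proves the first claim.

Since $\pi=(k+1)a$, Lemma \ref{lem:area} shows that the area of any disk on $L$ is an integer multiple of $a$. For a non-constant $J$-holomorphic disk this multiple is positive.
\end{proof}

\begin{remark}\label{rem:general}
Let $n,k\ge2$ and $0<a<\frac\pi k$ be arbitrary, and let $v$ be a holomorphic disk in $\C^{n+1}$ with boundary on $\Lambda$. The count in Proposition \ref{prop:lower} applies directly to $v$, with $F=z_1\cdots z_n/z_0^k$ and $\Phi(w)=|w|^{n-1}w\,(1-k|w|^2)^{-k/2}$. It gives $\omega(v)=aN+(\pi-ka)m$ with integers $N,m\ge0$. The displacement in Proposition \ref{prop:brendel} also applies, so
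\[
\min\{a,\pi-ka\}\le\hbar(\Lambda)\le e(\Lambda)\le a.
\]
In particular, $e(\Lambda)=\hbar(\Lambda)=a$ whenever $a\le\frac\pi{k+1}$. For non-monotone Brendel tori these bounds already appear in \cite{KY25}, and we do not address the question, raised there, of the exact value of $e$.
\end{remark}

\appendix

\section{Moving and displacing planar disks}

Both lemmas below are classical, and the proof in \cite{KY25} relies on them as well. For the first, compare \cite[Proposition A.1]{AS01}. For the second, see the proof of \cite[Proposition 2.1]{CS16} and \cite[Appendix A]{KY25}, where the use of conjugation is credited to Cornea.

\begin{lemma}\label{lem:isotopy}
Let $W$ be $B(b)$ or $B^*(b)$. Any two smoothly embedded closed disks in $W$ of the same area $a$ are related by a compactly supported Hamiltonian isotopy of $W$.
\end{lemma}

\begin{proof}
Slit $B(b)$ along a radius. Let $E_r$, $0<r<1$, be the image of $\{|w|\le r\}$ under a Riemann map onto the slit disk, and let $E$ be the member of this family with area $a$. It is enough to move $E$ to a given disk $D\subset W$ of area $a$.

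Any two smoothly embedded closed disks in a connected surface without boundary are related by a compactly supported smooth isotopy \cite[Chapter 8, Theorem 3.1]{Hir76}. Let $g_t$ be such an isotopy of $W$, with $g_0=\mathrm{id}$ and $g_1(E)=D$. For each $t$, the area of $g_t(E_r)$ grows from $0$ to $b$ with positive derivative in $r$. It thus equals $a$ for a unique $r=r(t)$, which depends smoothly on $t$.

The disks $g_t(E_{r(t)})$ run from $E$ to $D$ with constant area. Hence contracting $\omega$ with the velocity of the boundary gives an exact $1$-form on each boundary circle. Primitives of these forms, extended to compactly supported functions on $W$, give the required Hamiltonian.
\end{proof}

\begin{lemma}\label{lem:displace}
Let $V\subset\C^r$ be open. Every compact set $K\subset V\times B(b)$ is displaced by the time-one map of a compactly supported Hamiltonian $V\times B(2b)\to[0,b]$.
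\end{lemma}

\begin{proof}
Choose a compact set $K'\subset V$ and a closed round disk $D\subset B(b)$ with $K\subset K'\times D$. The open upper half of $B(2b)$ has area $b$. By Lemma \ref{lem:isotopy}, some symplectomorphism $\psi$ of $B(2b)$ maps $D$ into this half.

Take a compactly supported $h\colon B(2b)\to[0,b]$ that equals $b-\frac\pi2|w|^2$ on an open disk centered at $0$ and containing $\psi(D)$. On that disk, the time-one map of $h$ is $w\mapsto-w$, which sends $\psi(D)$ into the lower half. So $h\circ\psi$ displaces $D$. If $\chi\colon V\to[0,1]$ is compactly supported and equals $1$ near $K'$, then $\chi(z)\,h(\psi(w))$ displaces $K'\times D$.
\end{proof}

\end{document}
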